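\documentclass[12pt,leqno,fleqn]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\allowdisplaybreaks
\swapnumbers

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}

\begin{document}

\title[The maximal function along a polynomial curve]{An elementary proof of the
sharp dimension bound for the maximal function along a polynomial curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the maximal operator
\[
\M f(x)=\sup_{r>0}\frac1{2r}\int_{-r}^{r}|f(x_1-\gamma_1t,\ldots,x_d-\gamma_dt^d)|\,dt .
\]
Parissis proved that its norm on $L^2(\R^d)$ is $O(\log d)$. We give a short,
self-contained proof, which yields
\[
\|\M f\|_{L^2(\R^d)}\le c\sqrt{\log d}\,\|f\|_{L^2(\R^d)},\qquad d\ge2,
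\]
with $c$ absolute, and we show that this order of growth is exact. The argument
rests on one application of Lagrange's interpolation formula, at nodes spaced
like the squares. It needs no semigroup, no earlier maximal theorem and no
induction on the degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and let $\Gamma$ be a diagonal matrix with nonzero real entries
$\gamma_1,\ldots,\gamma_d$. Denote by $\mu^\Gamma_r$ the probability measure on
$\R^d$ given by
\[
\int\phi\,d\mu_r^\Gamma=\frac1{2r}\int_{-r}^r\phi(\gamma_1t,\ldots,\gamma_dt^d)\,dt .
\]
The maximal function along the curve $(\gamma_1t,\ldots,\gamma_dt^d)$ is
\[
\M_{\mu^\Gamma}f(x)=\sup_{r>0}\,(|f|*\mu^\Gamma_r)(x).
\]
The main theorem of Parissis \cite{P2} bounds the $L^2$ norm of this operator by
$c\log d$. We give a simpler proof of that theorem, in the following stronger
form.

\begin{theorem}\label{t.main}
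There is an absolute constant $c$ such that, for all $d\ge2$, all $\Gamma$ and
all $f\in L^2(\R^d)$,
\[
\|\M_{\mu^\Gamma}f\|_{L^2(\R^d)}\le c\sqrt{\log d}\,\|f\|_{L^2(\R^d)} .
\]
\end{theorem}

An explicit example shows that nothing better is true.

\begin{theorem}\label{t.lower}
For all $d\ge2$ and all $\Gamma$, the norm of $\M_{\mu^\Gamma}$ on $L^2(\R^d)$ is
at least $\frac14\sqrt{\log d}$.
\end{theorem}

As in \cite{SW}, \cite{B} and \cite{P2}, we compare the averages with the dilates
of a fixed kernel and control the difference by a square function. In \cite{P2}
the square function is estimated by an induction from degree $d/2$ to degree $d$,
using Vinogradov's sublevel set lemma. The kernel has to match that induction. It
is built from a special parabolic norm by means of stable laws, subordination and
the theorems of Schoenberg and Bochner, and its maximal function is handled by
Stein's theorem on diffusion semigroups.

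Here a single sublevel set estimate, Lemma~\ref{l.sublevel}, replaces both the
induction and Vinogradov's lemma. With no induction to match, the kernel can be
simply $2^{-d}e^{-|x_1|-\cdots-|x_d|}$, whose dyadic maximal function is bounded
in a few lines (Lemma~\ref{l.kernel}). The deepest result we use without proof is
Plancherel's theorem.

The techniques have precedents. Estimating sublevel sets by Lagrange
interpolation goes back to Vinogradov; see \cite{P1}. The closest relative of
Lemma~\ref{l.sublevel} is the logarithmic measure lemma of Papadimitrakis and
Parissis \cite{PP}, which uses nodes separated by a fixed ratio and involves only
the coefficients of degree above $d/2$. Our change is to space the nodes like
$1,4,9,\ldots,d^2$. This treats all coefficients at once and reduces the
computation to a quotient of factorials. We pass from sublevel sets to
oscillatory integrals as in \cite{P1,PP,P2}. Lemma~\ref{l.kernel} is an instance
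of the $TT^*$ method of Kolmogorov and Seliverstov (see \cite{Ba}), and the
inequality behind it resembles the temperedness condition of Lindenstrauss (see
\cite[Section 4]{NT}). The square root in Theorem~\ref{t.main} comes from summing
the multipliers in $\ell^1$ instead of $\ell^2$, which could also be done with
the estimates of \cite{P2}. We have not found Theorem~\ref{t.lower} in the
literature, but the idea of making a polynomial imitate a given function on about
$\log d$ scales appears in \cite{P1}.

Sections \ref{s.not} and \ref{s.dil} fix notation. Section~\ref{s.max} reduces
Theorem~\ref{t.main} to a square function estimate, which is proved in
Section~\ref{s.square}. Section~\ref{s.lower} contains the example.

\section{Notations}\label{s.not}

The letter $c$ stands for a positive absolute constant, not always the same one.
We write $|x|$ for the Euclidean norm, $|E|$ for Lebesgue measure, and
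$\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of
$L^2(\R^d)$. The Fourier transform of a finite measure is
$\hat\nu(\xi)=\int e^{-ix\cdot\xi}\,d\nu(x)$, and integrable functions are
identified with measures. Replacing $f$ by a Borel representative of $|f|$, we
always take $f\ge0$.

For a polynomial $p$, let $\|p\|$ be the sum of the absolute values of its
coefficients. This norm satisfies $\|pq\|\le\|p\|\,\|q\|$.

\section{Parabolic dilations}\label{s.dil}

For $s>0$ put $\delta_sx=(sx_1,s^2x_2,\ldots,s^dx_d)$. Clearly
\begin{equation}\label{e.dil}
|\delta_sx|\le s|x|\quad\text{if } s\le1,\qquad
|\delta_sx|\ge s|x|\quad\text{if } s\ge1 .
\end{equation}
The image of a finite measure $\nu$ under $\delta_s$ is denoted by $\nu_s$, so
that $\widehat{\nu_s}(\xi)=\hat\nu(\delta_s\xi)$. This agrees with the notation
$\mu_r^\Gamma$ if we set $\mu^\Gamma=\mu_1^\Gamma$.

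\section{The maximal function and a comparison kernel}\label{s.max}

\subsection{Reduction to dyadic scales}
We begin with two standard reductions, also made in \cite{P2}. Let $\mu=\mu^I$,
where $I$ is the identity matrix. Since
$(\M_{\mu^\Gamma}f)\circ\Gamma=\M_\mu(f\circ\Gamma)$, the operator norm does not
depend on $\Gamma$, and we need only consider $\M_\mu$. Next, if
$2^{k-1}<r\le2^k$ then $\mu_r\le2\mu_{2^k}$, so
\begin{equation}\label{e.dyadic}
\M_\mu f\le2\sup_{k\in\Z}f*\mu_{2^k}.
\end{equation}

\subsection{The comparison kernel}
Consider the even probability density
\[
K(x)=2^{-d}e^{-|x_1|-\cdots-|x_d|},\qquad\text{with dilates}\qquad
K_s(x)=\prod_{j=1}^d\frac{e^{-|x_j|/s^j}}{2s^j}.
\]
Its Fourier transform is $\hat K(\xi)=\prod_j(1+\xi_j^2)^{-1}$. The inequalities
$1+|\xi|^2\le\prod_j(1+\xi_j^2)\le e^{|\xi|^2}$ give
\begin{equation}\label{e.Khat}
1-|\xi|^2\le\hat K(\xi)\le(1+|\xi|^2)^{-1}.
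\end{equation}

\begin{lemma}\label{l.kernel}
We have $\|\sup_{k\in\Z}f*K_{2^k}\|_2\le9\|f\|_2$.
\end{lemma}

\begin{proof}
Let $0<s\le r/2$. Integrating the inequality
$K_r(x-y)\le K_r(x)\prod_je^{|y_j|/r^j}$ against $K_s(y)\,dy$, we get
\begin{equation}\label{e.absorb}
K_r*K_s\le K_r\prod_{j=1}^d\frac1{1-(s/r)^j}\le4K_r,
\end{equation}
because $\prod_{j\ge1}(1-2^{-j})\ge\frac12(1-\sum_{j\ge2}2^{-j})=\frac14$.

By monotone convergence we may restrict $k$ to a finite set. Take $g\ge0$ with
$\|g\|_2=1$. Let $g_k$ be the restriction of $g$ to the set where $k$ is the
first index maximizing $f*K_{2^k}$. Then $\sum_kg_k=g$, $\sum_k\|g_k\|_2^2=1$ and
\[
\bigl\langle\max_kf*K_{2^k},\,g\bigr\rangle=\langle f,G\rangle,
\qquad\text{where } G=\sum_kg_k*K_{2^k}\in L^2(\R^d).
\]
By \eqref{e.absorb} and positivity,
\begin{align*}
\|G\|_2^2&=\sum_k\|g_k*K_{2^k}\|_2^2
 +2\sum_{l<k}\langle g_k*K_{2^k}*K_{2^l},\,g_l\rangle\\
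&\le1+8\sum_{l<k}\langle g_k*K_{2^k},\,g_l\rangle
 \le1+8\langle G,g\rangle\le1+8\|G\|_2 .
\end{align*}
Hence $\|G\|_2\le9$, and the lemma follows by duality.
\end{proof}

Set $\nu=\mu-K$ and $S(f)=(\sum_{k\in\Z}|f*\nu_{2^k}|^2)^{1/2}$. From
\eqref{e.dyadic},
\[
\M_\mu f\le2\sup_{k\in\Z}f*K_{2^k}+2S(f).
\]
In view of Lemma~\ref{l.kernel}, Theorem~\ref{t.main} is a consequence of the
next statement.

\begin{theorem}\label{t.square}
We have $\|S(f)\|_2\le c\sqrt{\log d}\,\|f\|_2$.
\end{theorem}

\section{The square function estimate}\label{s.square}

Since $|\hat\nu|\le2$, Plancherel's theorem gives
\[
\|S(f)\|_2^2\le2\,\|f\|_2^2\,\sup_{\xi}\sum_{k\in\Z}|\hat\nu(\delta_{2^k}\xi)| .
\]
It is therefore enough to prove that
\begin{equation}\label{e.goal}
\sum_{k\in\Z}|\hat\nu(\delta_{2^k}\xi)|\le c\log d\qquad\text{for all }\xi\in\R^d.
\end{equation}

\subsection{Sublevel sets and oscillatory integrals}
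Throughout this subsection $\lambda=1/(20d)$.

\begin{lemma}\label{l.sublevel}
Let $p$ be a polynomial of degree less than $d$ with $\|p\|\ge1$, and let
$E=\{t\ge1:|p(t)|\le\lambda\}$. Then
\[
\int_E\frac{dt}t\le2\log d .
\]
\end{lemma}

\begin{proof}
Suppose not. The function $F(t)=\int_{E\cap[1,t]}ds/s$ is continuous and
nondecreasing, vanishes at $1$ and eventually exceeds $2\log d$. For
$j=1,\ldots,d$, let $t_j$ be the largest $t\ge1$ with $F(t)=2\log j$. Then
$t_j\in E$, since $F$ is locally constant off the closed set $E$. For $m<j$ we
have $\log(t_j/t_m)\ge F(t_j)-F(t_m)$, that is,
\begin{equation}\label{e.nodes}
t_j/t_m\ge j^2/m^2;\qquad\text{in particular } t_j\ge j^2\text{ for every } j.
\end{equation}
Lagrange's formula at these nodes reads
\[
p(t)=\sum_{m=1}^dp(t_m)\prod_{j\ne m}\frac{1-t/t_j}{1-t_m/t_j}.
\]
By \eqref{e.nodes}, each numerator $\prod_{j\ne m}(1-t/t_j)$ has norm at most
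$\prod_j(1+j^{-2})\le e^2<8$. Again by \eqref{e.nodes}, used for both $j>m$ and
$j<m$, each denominator satisfies
\[
\prod_{j\ne m}\Bigl|1-\frac{t_m}{t_j}\Bigr|
\ge\prod_{j\ne m}\frac{|j-m|\,(j+m)}{j^2}
=\frac{(d-m)!\,(d+m)!}{2\,(d!)^2}\ge\frac12 .
\]
The last step holds because $(d+m)!/d!\ge d^m\ge d!/(d-m)!$. Thus
$\|p\|\le16\,d\lambda<1$, a contradiction.
\end{proof}

\begin{lemma}\label{l.osc}
If $|\xi|\ge1$ then $\sum_{k\ge0}|\hat\mu(\delta_{2^k}\xi)|\le c\log d$.
\end{lemma}

\begin{proof}
Put $P(t)=\xi_1t+\cdots+\xi_dt^d$, so that
$\hat\mu(\delta_r\xi)=\frac1{2r}\int_{-r}^re^{-iP(t)}\,dt$. Let
$E=\{t:|t|\ge1,\ |P'(t)|\le\lambda\}$. As $\|P'\|\ge|\xi|\ge1$,
Lemma~\ref{l.sublevel} applies to $P'(t)$ and to $P'(-t)$, and gives
$\int_Edt/|t|\le4\log d$.

Cut $[-r,r]$ at the zeros of $P''$ and of $P'\pm\lambda$, making no cut if $P'$
is constant. This produces at most $3d$ intervals. On each of them $P'$ is
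monotone, and either $|P'|\le\lambda$ throughout or $|P'|\ge\lambda$ throughout.
The intervals of the first kind lie in $[-1,1]\cup E$. On an interval $[a,b]$ of
the second kind, integration by parts gives
\[
\Bigl|\int_a^be^{-iP(t)}\,dt\Bigr|
\le\frac1{|P'(a)|}+\frac1{|P'(b)|}+\int_a^b\Bigl|\Bigl(\frac1{P'}\Bigr)'\Bigr|\,dt
\le\frac3\lambda=60d .
\]
Adding up the pieces and recalling that $|\hat\mu|\le1$, we obtain
\[
|\hat\mu(\delta_r\xi)|\le\min\Bigl(1,\frac{cd^2}r\Bigr)+\frac{|E\cap[-r,r]|}{2r}.
\]
Now sum over $r=2^k$, $k\ge0$. The first term contributes at most $c\log d$. The
second contributes
\[
\int_E\ \sum_{k:\,2^k\ge|t|}2^{-k-1}\,dt\le\int_E\frac{dt}{|t|}\le4\log d .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.square}]
We check \eqref{e.goal}. Since $\hat\nu(0)=0$, let $\xi\ne0$. The sum does not
change when $\xi$ is replaced by $\delta_{2^l}\xi$ with $l\in\Z$, so by
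\eqref{e.dil} we may assume that $|\delta_{1/2}\xi|<1\le|\xi|$.

For $k<0$ the vector $\eta=\delta_{2^k}\xi$ satisfies $|\eta|\le2^{k+1}\le1$. By
\eqref{e.Khat} and the Cauchy--Schwarz inequality,
\[
|\hat\nu(\eta)|\le|\hat\mu(\eta)-1|+|1-\hat K(\eta)|
\le\sum_{j=1}^d\frac{|\eta_j|}{j+1}+|\eta|^2\le2|\eta| .
\]
These terms therefore add up to at most $4$.

For $k\ge0$ we have $|\delta_{2^k}\xi|\ge2^k$, so
$0<\hat K(\delta_{2^k}\xi)\le4^{-k}$ by \eqref{e.Khat}. By Lemma~\ref{l.osc},
these terms add up to at most $\frac43+c\log d$. This proves \eqref{e.goal}, and
with it Theorems \ref{t.square} and~\ref{t.main}.
\end{proof}

\section{The lower bound}\label{s.lower}

\begin{proof}[Proof of Theorem \ref{t.lower}]
Again we may take $\Gamma=I$. Define $\xi\in\R^d$ by
\[
P(t)=\sum_{j=1}^d\frac{1-(1-t)^j}{j}=\xi_1t+\cdots+\xi_dt^d .
\]
Then $P'(t)=\sum_{j=0}^{d-1}(1-t)^j$. Hence $\xi_1=d$, and $0<P'(t)\le1/t$ on
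$(0,1]$. Also $H:=P(1)=\sum_{j=1}^d1/j\ge\log d$. For $R>0$ let
\begin{align*}
A&=\{x:\ 0\le\xi\cdot x\le1,\ \ |x_j|\le R+1\text{ for }2\le j\le d\},\\
B&=\{x:\ 0<\xi\cdot x\le H,\ \ |x_j|\le R\text{ for }2\le j\le d\}.
\end{align*}
Integrating first in $x_1$, we find that $|B|/|A|=H\,(R/(R+1))^{d-1}$.

Given $x\in B$, choose $r\in(0,1]$ with $P(r)=\xi\cdot x$. If $r/2\le t\le r$,
then
\[
\xi\cdot\bigl(x-(t,\ldots,t^d)\bigr)=P(r)-P(t)\in[0,\log2],
\]
and so $x-(t,\ldots,t^d)\in A$. Thus $\M_\mu\mathbf 1_A\ge\frac14$ on $B$, and the
norm of $\M_\mu$ is at least $\frac14(|B|/|A|)^{1/2}$. Letting $R\to\infty$
finishes the proof.
\end{proof}

\end{document}
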